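\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title[Periods and the Igusa tower]{$p$-adic periods of modular curves and the reciprocity law of the Igusa tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
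Let $p\geq 5$ be a prime not dividing $M$. We prove a reciprocity law relating the $p$-adic uniformization of $J_0(Mp)$ to the class field theory of the Igusa tower in characteristic $p$: periods are norm residue symbols at the supersingular points, and traces of Heegner points are Frobenius elements. For $M=1$ this gives an exact formula for de Shalit's period pairing. Its first digit is Oesterl\'e's formula, with the sign that had been left open. We also deduce that traces of Heegner points are $p$-adically equidistributed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection*{Overview and motivations}
Let $p\geq 5$ be a prime. Over the unramified quadratic extension $K$ of $\Q_p$, the Jacobian of $X_0(p)$ is the quotient of a torus by a lattice of periods. These periods form the arithmetic side of the exceptional zero conjectures of \cite{MTT} and \cite{MT}. Using the generalized Jacobian, de Shalit \cite{dS} arranged them into a $K^\times$-valued pairing $Q$ on the set of supersingular points. Oesterl\'e conjectured a formula for $Q$ modulo principal units, and de Shalit proved it up to a sign in the diagonal entries. A variant in level $2$ is due to Betina and Lecouturier \cite{BeL}. In \cite{L}, Lecouturier showed that $Q$ is symmetric, is Hecke equivariant and uniformizes his generalized cuspidal $1$-motive. He also recorded the expectation that its values lie in $\Q_p^\times$.

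Oesterl\'e's formula gives the first digit of each period, while the $\mathcal L$-invariants depend on the later digits. No expression in algebraic numbers can give all of them, since for $p=11$ the period is transcendental \cite{BDGP}. Our starting point is that Oesterl\'e's off-diagonal expression $(j_e-j_{e'})^{p+1}$ is a tame norm residue symbol for the Igusa curve of level $p$. We prove that the period itself is the corresponding symbol for the whole Igusa tower. Thus the abelian variety $J_0(p)_K$ can be read off from class field theory in characteristic $p$.

This is a special case of a reciprocity law which holds in every tame level and also involves Heegner points. We now state the results.

\subsection{The Igusa character}\label{intro_igusa}
Fix $M\geq 1$ prime to $p$. Let $\cO$ be the ring of integers of $K$ and let $k=\mathbf F_{p^2}$ be its residue field. Let $\sigma$ be the Frobenius automorphism of the maximal unramified extension of $\Q_p$. Let $F$ be the function field of $X_0(M)_k$ and let $S$ be the set of supersingular points of this curve.

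Each $e\in S$ is represented by a pair $(E_e,C_e)$ over $k$ such that the Frobenius endomorphism of $E_e$ is multiplication by $p$. Put $m_e=\frac12|\Aut(E_e,C_e)|\in\{1,2,3\}$. Let $k[[t]]$ be the base of the universal deformation of $E_e$ in characteristic $p$. Then $k((t))$ is a totally ramified Galois extension of the completion $F_e$, with group $\Aut(E_e,C_e)/\pm1$.

The generic fibre of the deformation is ordinary, so Galois acts on its $p$-adic Tate module by a character with values in $\Z_p^\times$. This character cuts out the Igusa tower. We normalize the Artin map so that uniformizers go to arithmetic Frobenius elements, and obtain
$$\rho_e:k((t))^\times\longrightarrow\Z_p^\times .$$
For $h\in k((t))^\times$, and in particular for $h\in F_e^\times$, we put
\begin{equation}\label{def_chi}
\chi_e(h)=p^{\ord_t(h)}\,\rho_e(h)^{-1}\in\Q_p^\times .
\end{equation}

\subsection{The reciprocity law}\label{intro_law}
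Let $J=J_0(Mp)$ and let $w_p$ be the Atkin--Lehner involution. The reduction of $X_0(Mp)$ is the union of two copies of $X_0(M)_k$ crossing at $S$. We identify $F$ with the function field of the copy containing the cusp $\infty$. Let $W_\infty$ be the rigid space of points reducing to this copy, and let $W_0$ be the space of points reducing to the other one. Their intersection is a disjoint union of annuli $A_e$, for $e\in S$.

Let $T=\mathbf G_m^S/\mathbf G_m$. Gluing trivial line bundles on $W_\infty$ and $W_0$ by constants gives a homomorphism
$$\iota:T(K)\longrightarrow J(K).$$
We fix its sign as follows. If $f_\infty$ and $f_0$ are non-zero meromorphic functions on $W_\infty$ and $W_0$ with $f_\infty=c_ef_0$ on $A_e$, then $\iota((c_e)_e)$ is the class of the divisor they define on $X_0(Mp)$. The map $\iota$ is the restriction to the torus of the rigid uniformization of $J$ \cite{BoL,FvdP}. In particular, the valuation $T(K)\to\Z^S/\Z$ is injective on $\Ker(\iota)$. If $M=1$, then $\iota$ is surjective \cite{MD}.

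Let $x\notin S$ be a closed point of $X_0(M)_k$. The Serre--Tate canonical lift of $x$, with its multiplicative subgroup of order $p$, is a closed point $\tilde x$ of $W_\infty$. It is a CM point for a field in which $p$ splits, and we call it a Heegner point. If $x$ is a cusp, $\tilde x$ denotes the cusp of $W_\infty$ above it. In both cases the residue field $K_x$ of $\tilde x$ is unramified of degree $\deg x$ over $K$. Put
$$P_x=[\,\tilde x-w_p\sigma\tilde x\,]\in J(K).$$

\begin{thm}\label{main}
For every $h\in F^\times$ we have
$$\sum_{x\notin S}\ord_x(h)\,P_x=\iota\big((\chi_e(h))_{e\in S}\big).$$
More precisely, there are meromorphic functions $\Theta_\infty$ on $W_\infty$ and $\Theta_0$ on $W_0$ such that $\Theta_\infty$ reduces to $h$,
$$\dv\Theta_\infty=\sum_{x\notin S}\ord_x(h)\,\tilde x,\qquad \dv\Theta_0=\sum_{x\notin S}\ord_x(h)\,w_p\sigma\tilde x,$$
and $\Theta_\infty\Theta_0=\chi_e(h)$ on $A_e$ for all $e\in S$.
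\end{thm}

Let $\mathcal U\subset F^\times$ be the group of functions with divisor supported on $S$. Write $\chi(h)$ for the image of $(\chi_e(h))_e$ in $T(\Q_p)$.

\begin{cor}\label{cor_lattice}
The group $\chi(\mathcal U)$ is a lattice of finite index in $\Ker(\iota)$, and $T/\chi(\mathcal U)$ is isogenous over $K$ to the $p$-new part of $J$.
\end{cor}

\subsection{The periods of $X_0(p)$}
Assume here that $M=1$, so that $F=k(j)$. Let $j_e\in k$ be the invariant of $e\in S$. The definition of $Q$ is recalled in \S\ref{sec_periods}.

\begin{thm}\label{thm_Q}
For all $e,e'\in S$ we have $Q(e,e')=\chi_e(j-j_{e'})$.
\end{thm}

\begin{cor}\label{cor_Q}
The pairing $Q$ takes values in $\Q_p^\times$. Put $p^*=(-1)^{(p-1)/2}p$. Modulo principal units, we have $Q(e,e')\equiv(j_e-j_{e'})^{p+1}$ for $e\neq e'$, and
$$Q(e,e)\equiv (p^*)^{m_e}\prod_{e'\neq e}(j_e-j_{e'})^{-(p+1)m_e/m_{e'}} .$$
\end{cor}

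Apart from the sign on the diagonal, these congruences are the main theorem of \cite{dS}. Theorem \ref{thm_Q} can also be read in the other direction. For instance, the symmetry of $Q$ proved in \cite[\S3.2.2]{L} becomes the identity $\rho_e(j-j_{e'})=\rho_{e'}(j-j_e)$ between wild symbols at two different places.

\subsection{Heegner points as Frobenius elements}
We return to arbitrary $M$. Put $P_x^0=P_x-\deg(x)P_\infty$, and let $G$ be the closure in $J(K)$ of the group generated by the $P_x^0$.

\begin{thm}\label{thm_galois}
\begin{enumerate}
\item There are an abelian extension $L/F$, unramified outside $S$, and a continuous injective homomorphism $\Gal(L/F)\to J(K)$ which sends the Frobenius at $x$ to $P_x$ for all $x\notin S$. If $M=1$, its image is $\{P\in J(K):\sigma P=-w_pP\}$.
\item There is an exact sequence $0\to T(\Z_p)\xrightarrow{\iota}G\to J_0(M)(k)\to0$.
\item The points $P_x^0$ with $\deg x=n$ become equidistributed in $G$ as $n\to\infty$. More precisely, there are $(1+o(1))p^{2n}/n$ such $x$, and every non-trivial continuous character $\xi$ of $G$ satisfies
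$$\sum_{\deg x=n}\xi(P_x^0)=O_\xi(p^n).$$
\end{enumerate}
\end{thm}

\begin{cor}\label{cor_elliptic}
Let $A/\Q$ be an elliptic curve of conductor $Mp$ with split multiplicative reduction at $p$. Let $\phi:X_0(Mp)\to A$ be a modular parametrization with $\phi(\infty)=0$. As $n\to\infty$, the points $\Tr_{K_x/\Q_p}\phi(\tilde x)$ with $\deg x=n$ become equidistributed in an open subgroup of $A(\Q_p)$.
\end{cor}

Taking traces matters here. By Herrero, Menares and Rivera-Letelier \cite{HMR}, the Galois orbits of ordinary CM points themselves converge to the Gauss point of the $j$-line.

\subsection{The method and its limits}
We lift each function in characteristic $p$ to a fixed point of a norm operator. This is modelled on Coleman's construction for local fields \cite{Col}. The lift converges on the supersingular annuli, in the same way as the eigenforms glued by Buzzard and Taylor \cite{BT}, and produces a constant on each annulus. These constants are local characters. Weil reciprocity shows that they obey the same product formula as the $\chi_e$, and this determines them.

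The framework of a lifted Frobenius correspondence over $\mathbf F_{p^2}$, and the view of CM points as Frobenius classes, go back to Ihara \cite{Ih}. An indirect link between $\mathcal L$-invariants and the Igusa tower was already visible through the operator $U_p$, in the work of Mazur--Wiles \cite{MW} and of Greenberg--Stevens \cite{GS}. We do not use these results.

We do not prove that $\mathcal L$-invariants are non-zero. Corollary \ref{cor_lattice} only turns that conjecture into a statement about the Igusa tower, which is given in Remark \ref{rem_L}.

\section{Canonical lifts of rational functions}

The notation of \S\ref{intro} remains in force. We work first with a rigid level structure, and descend to $X_0(Mp)$ in \S\ref{sec_proof}.

\subsection{The modular correspondence}
Let $N=3M$. Let $V$ be the \'etale group scheme over $\cO$ with geometric fibre $(\Z/N\Z)^2$ on which the Frobenius of $k$ acts as multiplication by $p$. Fix an isomorphism $\bigwedge^2V\simeq\mu_N$.

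Let $X_1$ (resp. $X_2$) be the compactified moduli space over $\cO$ of pairs $(E,\alpha)$, where $\alpha:V\to E[N]$ is an isomorphism of determinant $1$ (resp. $p$). Let $Y$ be the compactified moduli space of triples $(E,\alpha,\psi)$, where $(E,\alpha)\in X_1$ and $\psi:E\to E'$ is an isogeny of degree $p$. Define $\pi_i:Y\to X_i$ by
$$\pi_1(E,\alpha,\psi)=(E,\alpha),\qquad \pi_2(E,\alpha,\psi)=(E',\psi\alpha).$$
After an unramified base change, these are the usual curves of levels $\Gamma(N)$ and $\Gamma(N)\cap\Gamma_0(p)$. The following facts are therefore contained in \cite{DR} and \cite{KM}.
\begin{enumerate}
\item The $X_i$ are smooth and projective with geometrically connected fibres. The scheme $Y$ is regular, and the $\pi_i$ are finite and flat of degree $p+1$.
\item The fibre $Y_k$ is the reduced union of two smooth curves $Y_1$ and $Y_2$. They cross transversally at the set $\Sigma$ of supersingular points. The isogeny $\psi$ is the Frobenius $\Fr$ on $Y_1$ and the Verschiebung on $Y_2$.
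\item The map $\pi_i$ identifies $Y_i$ with $X_{i,k}$.
\end{enumerate}

By the choice of $V$, the points of $\Sigma$ are rational over $k$, and the elliptic curves above them have Frobenius endomorphism $p$.

Let $\varphi_1:Y_1\to Y_2$ and $\varphi_2:Y_2\to Y_1$ be the restrictions of $\pi_2$ and $\pi_1$. They are purely inseparable of degree $p$, and
$$\varphi_1(E,\alpha)=(E^{(p)},\Fr\circ\,\alpha),\qquad\varphi_2(E,\alpha)=(E^{(p)},p^{-1}\Fr\circ\,\alpha).$$
Since $\Fr^2\circ\,\alpha=p\,\alpha^{(p^2)}$, the map $\varphi_2\varphi_1$ is the Frobenius of $Y_1$ over $k$. Hence it is the identity on the underlying topological space, and \emph{the norm along $\varphi_2\varphi_1$ is the identity of $F_1:=k(Y_1)$}.

Let $I_i$ be the ideal sheaf of $Y_i$ and let $\hat Y_i$ be the formal completion of $Y$ along $Y_i$. For $e\in\Sigma$, let $B_e$ be the completed local ring of $Y$ at $e$, and let $B_{e,i}$ be that of $X_i$ at $\pi_i(e)$. As $e$ is the only point in its fibre, $B_e$ is free of rank $p+1$ over $B_{e,i}$.

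\subsection{The lifting operator}
For a non-zero local section $f$ of $\pi_{i*}\cO_Y$, or a non-zero $f\in B_e$, put
$$\nu_i(f)=\Nm_{\pi_i}(f)/f .$$
By the Cayley--Hamilton theorem, $\nu_i$ is given by polynomials in the coordinates of $f$. So $\nu_i(f)$ is regular, and $\nu_i$ is continuous on $B_e$. It is also multiplicative.

\begin{lem}\label{contraction}
Let $\{i,i'\}=\{1,2\}$. Let $f$ and $g$ be local sections of $\pi_{i*}\cO_Y$, or elements of $B_e$, which are non-zero modulo $I_{i'}$.
\begin{enumerate}
\item The restriction of $\nu_i(f)$ to $Y_i$ is the norm along $\varphi_{i'}$ of the restriction of $f$ to $Y_{i'}$.
\item If $n\geq1$ and $f\equiv g \pmod{I_{i'}^n}$, then $\nu_i(f)\equiv\nu_i(g)\pmod{I_i^{n+1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the completed local ring of $X_i$ (or of $B_{e,i}$) at the generic point of its special fibre. Over $R$, the algebra $\pi_{i*}\cO_Y$ (or $B_e$) becomes $R_i\times R_{i'}$, with one factor for each component of $Y_k$. Both factors are complete discrete valuation rings with uniformizer $p$. We have $R_i=R$, while $R_{i'}$ has rank $p$ over $R$ and purely inseparable residue extension.

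The image of $\nu_i(f)$ in $R_i$ is $\Nm_{R_{i'}/R}(f)$, which gives (1). The trace of $R_{i'}/R$ vanishes modulo $p$, so the norm maps $1+p^nR_{i'}$ into $1+p^{n+1}R$. Since $Y$ is regular, a section lies in $I_i^{n+1}$ exactly when its image lies in $p^{n+1}R_i$. This gives (2).
\end{proof}

By lifting over affine open sets, we see that $\nu_i$ sends sections of $\cO_Y/I_{i'}^n$ which are non-zero modulo $I_{i'}$ to sections of $\cO_Y/I_i^{n+1}$. These maps are compatible as $n$ varies. In the limit, $\nu_i$ sends functions on $\hat Y_{i'}$ to functions on $\hat Y_i$. Away from $\Sigma$, it is the norm along the finite flat map
$$\pi_i^{-1}\circ\pi_i:\hat Y_{i'}-\Sigma\longrightarrow\hat Y_i-\Sigma .$$

\begin{prop}\label{lift}
Let $h\neq0$ be a regular function on an open subset $U$ of $Y_1$. There is a unique pair $\Theta_1(h)\in\cO_{\hat Y_1}(U)$, $\Theta_2(h)\in\cO_{\hat Y_2}(\varphi_1U)$ such that
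\begin{equation}\label{fixed}
\Theta_1(h)\equiv h \pmod{I_1},\qquad \Theta_2(h)=\nu_2\Theta_1(h),\qquad \Theta_1(h)=\nu_1\Theta_2(h).
\end{equation}
It is multiplicative in $h$ and compatible with restriction.
\end{prop}

\begin{proof}
The section $\theta_m=(\nu_1\nu_2)^m(h)$ is well defined modulo $I_1^{2m+1}$. By Lemma \ref{contraction} (1), the reduction of $\theta_1$ is the norm of $h$ along $\varphi_2\varphi_1$, which is $h$. By Lemma \ref{contraction} (2), it follows that $\theta_{m+1}\equiv\theta_m\pmod{I_1^{2m+1}}$. The limit of the $\theta_m$ lifts $h$ and is fixed by $\nu_1\nu_2$. Conversely, any such lift is congruent to every $\theta_m$. The last sentence follows from uniqueness.
\end{proof}

Any $h\in F_1^\times$ is locally a quotient of regular functions. We thus obtain meromorphic functions $\Theta_i(h)$ on all of $\hat Y_i$, and hence on its rigid generic fibre. This generic fibre is the space of all points of $Y_K$ reducing to $Y_i$, including the supersingular annuli.

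\subsection{The ordinary points}\label{sec_ordinary}
Let $x$ be a closed point of $Y_1-\Sigma$. Suppose first that $x$ is not a cusp, and let $(E,\alpha)$ be its canonical lift over the Witt vectors of $k(x)$. By functoriality of the canonical lift \cite[Appendix]{Me}, the Frobenius lifts to isogenies
$$E\xrightarrow{\ \psi_0\ }E^\sigma\xrightarrow{\ \psi_1\ }E^{\sigma^2},$$
and $\psi_1\psi_0\alpha=p\,\alpha^{\sigma^2}$. Consider the points
$$y_1=(E,\alpha,\psi_0),\qquad y_2=(E^{\sigma^2},\alpha^{\sigma^2},\hat\psi_1)$$
of $Y$, where the hat denotes the dual isogeny. The point $y_i$ reduces to $Y_i$, and
\begin{equation}\label{cycle}
\pi_2(y_2)=\pi_2(y_1),\qquad\pi_1(y_2)=\sigma^2\pi_1(y_1).
\end{equation}
Let $\tilde x_i$ be the horizontal divisor of $Y$ defined by $y_i$. It is \'etale of degree $\deg x$ over $\cO$.

If $x$ is a cusp, let $\tilde x_1$ and $\tilde x_2$ be the cusps lifting $x$ and $\varphi_1(x)$. In both cases $\pi_{i*}\tilde x_1=\pi_{i*}\tilde x_2$ for $i=1,2$.

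\begin{prop}\label{ordinary}
Outside $\Sigma$, the divisor of $\Theta_i(h)$ is $\sum_{x\notin\Sigma}\ord_x(h)\,\tilde x_i$.
\end{prop}

\begin{proof}
Units lift to units, so we may work near $x$ and assume that $h$ is a uniformizer at $x$. Lift $h$ to a local equation $f$ of $\tilde x_1$. The norm of a local equation of a divisor is a local equation of its direct image. So $\nu_2(f)$ is a local equation of $\tilde x_2$, and $\nu_1\nu_2(f)$ is again one of $\tilde x_1$. Thus $(\nu_1\nu_2)^m(f)/f$ is a convergent sequence of units. Hence $\Theta_1(h)$ is a local equation of $\tilde x_1$, and $\Theta_2(h)$ is one of $\tilde x_2$.
\end{proof}

\subsection{The supersingular points}

\begin{prop}\label{supersingular}
Let $e\in\Sigma$ and $h\in F_1^\times$.
\begin{enumerate}
\item The functions $\Theta_1(h)$ and $\Theta_2(h)$ are units of $B_e[1/p]$, and their product is a constant $c_e(h)\in K^\times$.
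\item The homomorphism $c_e:F_1^\times\to K^\times$ is continuous for the $e$-adic topology.
\end{enumerate}
\end{prop}

\begin{proof}
Proof of (1). We first show that $B_{e,1}\cap B_{e,2}=\cO$ inside $B_e$. Let $z$ lie in this intersection. After subtracting a constant, we may assume that $z$ vanishes at $e$. Suppose that $z\notin pB_e$, and let $a_i\geq1$ be the order of $z$ in $B_{e,i}/p$. Restriction to $Y_1$ gives $a_1=pa_2$, and restriction to $Y_2$ gives $a_2=pa_1$. This is impossible, so $z\in pB_e$. By flatness, $z/p$ again lies in the intersection. Repeating the argument gives $z\in\cO$.

We may assume that $h$ is regular at $e$. By \eqref{fixed},
$$\Theta_1(h)\Theta_2(h)=\Nm_{\pi_2}\Theta_1(h)=\Nm_{\pi_1}\Theta_2(h).$$
So this product lies in $B_{e,1}\cap B_{e,2}=\cO$. It is non-zero because $B_e$ is a domain.

Proof of (2). The fixed points of $\nu_1\nu_2$ in the profinite group $B_e^\times$ form a compact subgroup $\mathcal F$. By Lemma \ref{contraction} (2), reduction modulo $I_1$ is injective on $\mathcal F$. It is therefore a homeomorphism onto its image. If $h$ tends to $1$ in the $e$-adic topology, then $\Theta_1(h)\in\mathcal F$ tends to $1$. So does $c_e(h)=\Theta_1(h)\cdot\nu_2\Theta_1(h)$.
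\end{proof}

\section{Relation with the Igusa tower}

\subsection{The product formula}
For a closed point $x$ of $Y_1$ which is neither supersingular nor a cusp, let $\lambda_x\in\Z_p^\times$ be the unit root of Frobenius for the corresponding elliptic curve over $k(x)$.

\begin{prop}\label{product}
If $h\in F_1^\times$ has no zero or pole at the cusps, then
$$\prod_{e\in\Sigma}c_e(h)=\prod_{x\notin\Sigma}\big(\lambda_x\,p^{-\deg x}\big)^{\ord_x(h)} .$$
\end{prop}

\begin{proof}
Put $D=\sum_{x\notin\Sigma}\ord_x(h)(\tilde x_1-\tilde x_2)$. Let $\omega$ be the Hodge bundle. For $i=1,2$, choose a rational section $s_i$ of $\omega$ on $X_i$ which is a generator at the images under $\pi_i$ of $\Sigma$ and of the closed points of the support of $D$. Define rational functions $u$ and $v$ on $Y$ by
$$\hat\psi^*s_1=u\,s_2,\qquad \psi^*s_2=v\,s_1 .$$
Then $uv=p$. On $Y_K$ the map $\psi^*$ is an isomorphism, also at the cusps. Hence on $Y_K$ we have
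\begin{equation}\label{div_u}
\dv u=\pi_1^*\dv s_1-\pi_2^*\dv s_2 .
\end{equation}

Near $e\in\Sigma$ both $u$ and $v$ are regular. Since Frobenius is inseparable, $v$ vanishes on $Y_1$ and $u$ vanishes on $Y_2$. As $uv=p$, they are local equations of these two curves, and
$$B_e=\cO[[u,v]]/(uv-p).$$
Let $\Lambda_1$ and $\Lambda_2$ be the $p$-adic completions of $B_e[1/u]$ and $B_e[1/v]$. They are the completed local rings of $B_e$ along $Y_1$ and $Y_2$. The value of a function on a divisor will mean the product of its values at the geometric points, with multiplicities.

\begin{lem}\label{value_D}
We have $u(D)=\prod_{x\notin\Sigma}(\lambda_xp^{-\deg x})^{\ord_x(h)}$.
\end{lem}

\begin{proof}
We use the notation of \S\ref{sec_ordinary}. By \eqref{cycle}, the isogeny $\hat\psi_0\hat\psi_1:E^{\sigma^2}\to E$ pulls $s_1$ back to $u(y_1)v(y_2)s_1$. The composite of its $\deg x$ conjugates is the endomorphism of $E$ which lifts the dual of the Frobenius over $k(x)$. This endomorphism acts on differentials by a root of the characteristic polynomial of Frobenius. It is \'etale, so the root is $\lambda_x$. Thus $u(\tilde x_1)v(\tilde x_2)=\lambda_x$. Since $v=p/u$, we get $u(\tilde x_1-\tilde x_2)=\lambda_xp^{-\deg x}$.
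\end{proof}

\begin{lem}\label{annulus}
Let $g$ be a non-zero element of the fraction field of $B_e$, and let $Z$ be its divisor on the annulus $|p|<|u|<1$. Let $c\in K^\times$ and $n\geq1$. If $g\in1+p^n\Lambda_1$ and $cg\in1+p^n\Lambda_2$, then $c\,u(Z)\in1+p^n\cO$.
\end{lem}

\begin{proof}
The ring $\Lambda_1$ is the $p$-adic completion of $\cO((u))$. By Weierstrass factorization, every non-zero element of $\Lambda_1[1/p]$ is uniquely of the form $a\,u^mg_+g_-$, where
$$a\in K^\times,\quad m\in\Z,\quad g_+\in1+u\cO[[u]],\quad g_-\in1+pu^{-1}\cO\langle u^{-1}\rangle .$$
Let $\kappa_1$ be the homomorphism sending this element to $(a,m)$. The factorization of units is also unique modulo $p^n$, so $\kappa_1$ maps $1+p^n\Lambda_1$ into $(1+p^n\cO)\times\{0\}$. Define $\kappa_2$ on $\Lambda_2[1/p]^\times$ in the same way, using $v$.

Write $Z=\sum_z r_z\,(z)$ in the coordinate $u$. The quotient of $g$ by $\prod_z(1-z/u)^{r_z}$ has no horizontal divisor. It is therefore a unit of $B_e$ times powers of $u$ and $p$. By successive approximation, $B_e^\times=\cO^\times(1+u\cO[[u]])(1+v\cO[[v]])$. Hence
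$$g=a\,u^m\,g_1g_2\prod_z(1-z/u)^{r_z}$$
with $a\in K^\times$, $g_1\in1+u\cO[[u]]$ and $g_2\in1+v\cO[[v]]$.

We have $\kappa_1(g)=(a,m)$, so $m=0$ and $a\in1+p^n\cO$. At the other end of the annulus we use
$$1-\frac zu=-\frac zp\,v\,\Big(1-\frac{p/z}{v}\Big).$$
It gives $\kappa_2(cg)=\big(c\,a\,(-p)^{-\deg Z}u(Z),\ \deg Z\big)$. So $\deg Z=0$ and $c\,u(Z)\in1+p^n\cO$.
\end{proof}

Let $Y^\circ$ be the formal completion of $Y$ along $Y_k-\Sigma$. It is the disjoint union of $\hat Y_1-\Sigma$ and $\hat Y_2-\Sigma$. Let $\Theta$ be the function equal to $\Theta_1(h)$ on the first piece and to $\Theta_2(h)^{-1}$ on the second. Its divisor is $D$ by Proposition \ref{ordinary}, and \eqref{fixed} says that
\begin{equation}\label{norm_one}
\Nm_{\pi_1}\Theta=\Nm_{\pi_2}\Theta=1 .
\end{equation}

Remove from $X_1$ one section through each supersingular point, and take the inverse image in $Y$. This is an affine open subscheme with $p$-adic completion $Y^\circ$. The sections of $\cO(-D)$ over it are dense in the sections over $Y^\circ$. So for each $n\geq1$ there is a rational function $f$ on $Y$ with
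$$f/\Theta\in1+p^n\cO(Y^\circ).$$
On $Y_K$ we have $\dv f=D+\sum_eZ_e$, where $Z_e$ is supported on the annulus at $e$. By the choice of the $s_i$, this divisor is disjoint from both divisors $\pi_i^*\dv s_i$. Weil reciprocity, together with \eqref{div_u} and \eqref{norm_one}, gives
$$u(D)\prod_eu(Z_e)=f(\dv u)=\frac{(\Nm_{\pi_1}f)(\dv s_1)}{(\Nm_{\pi_2}f)(\dv s_2)}\in1+p^n\cO .$$

Fix $e$ and put $g=f/\Theta_1(h)$. By Proposition \ref{supersingular}, the divisor of $g$ on the annulus is $Z_e$. Moreover $g\in1+p^n\Lambda_1$ and $c_e(h)g=f\Theta_2(h)\in1+p^n\Lambda_2$. Lemma \ref{annulus} now gives
$$u(D)\prod_ec_e(h)^{-1}\in1+p^n\cO .$$
Since $n$ is arbitrary, Proposition \ref{product} follows from Lemma \ref{value_D}.
\end{proof}

\subsection{Proof of the reciprocity law}\label{sec_proof}
For $e\in\Sigma$, the completion of $F_1$ at $e$ is the field $k((t))$ of \S\ref{intro_igusa}, and the universal elliptic curve restricts to the universal deformation. So \eqref{def_chi} defines $\chi_e$ on $F_1^\times$.

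\begin{prop}\label{c_equals_chi}
We have $c_e=\chi_e$ for all $e\in\Sigma$.
\end{prop}

\begin{proof}
Let $\rho=\prod_y\rho_y$ be the id\`ele class character of $F_1$ attached to the $p$-adic Tate module of the universal elliptic curve. At an ordinary point $x$ it is unramified and sends a uniformizer to $\lambda_x$. At $e\in\Sigma$ its component is $\rho_e$.

Let $h\in F_1^\times$ be a unit at the cusps. We have $\rho(h)=1$ by Artin reciprocity, and the divisor of $h$ has degree zero. Therefore
$$\prod_{e\in\Sigma}\chi_e(h)=\prod_{x\notin\Sigma}\big(\lambda_xp^{-\deg x}\big)^{\ord_x(h)}\prod_{y\text{ cusp}}\rho_y(h).$$
Comparing with Proposition \ref{product}, we find
$$\prod_{e\in\Sigma}\frac{\chi_e(h)}{c_e(h)}=\prod_{y\text{ cusp}}\rho_y(h).$$
Each factor is continuous at its own place, by Proposition \ref{supersingular} (2). Given $e_0\in\Sigma$ and $h_0\in F_1^\times$, weak approximation lets $h$ tend to $h_0$ at $e_0$, and to $1$ at the cusps and at the other points of $\Sigma$. In the limit we get $\chi_{e_0}(h_0)=c_{e_0}(h_0)$.
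\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a cyclic subgroup of order $M$ in $V$, and let $H\subset\SL_2(\Z/N\Z)$ be its stabilizer. The group $H$ acts on $X_1$, $X_2$ and $Y$ over $\cO$, compatibly with the $\pi_i$. The maps $Y_1\to X_0(M)_k$ and $Y_K\to X_0(Mp)_K$ are Galois coverings with group $H/\pm1$.

View $h\in F^\times$ as an $H$-invariant element of $F_1^\times$. By uniqueness in Proposition \ref{lift}, the functions $\Theta_1(h)$ and $\Theta_2(h)$ are $H$-invariant. They descend to meromorphic functions $\Theta_\infty$ on $W_\infty$ and $\Theta_0$ on $W_0$. By Propositions \ref{supersingular} and \ref{c_equals_chi}, these are invertible on $A_e$, with product $\chi_e(h)$.

Consider a geometric point of $Y_1-\Sigma$ lying above $x$. The associated points $y_1$ and $y_2$ of \S\ref{sec_ordinary} lie above $\tilde x$ and $w_p\sigma\tilde x$, and the same holds for cusps. These three points determine one another $H$-equivariantly. They therefore have the same stabilizer, and hence the same ramification index. So Proposition \ref{ordinary} gives the stated divisors of $\Theta_\infty$ and $\Theta_0$.

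Finally, apply the definition of $\iota$ with $f_\infty=\Theta_\infty$ and $f_0=\Theta_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_lattice}]
Theorem \ref{main} shows that $\chi(\mathcal U)\subset\Ker(\iota)$. The valuation of $\chi(h)$ is $(m_e\ord_e(h))_e$. Since $J_0(M)(k)$ is finite, these vectors span the hyperplane $\sum_ea_e/m_e=0$ of $\Q^S$, which is complementary to the diagonal. So $\chi(\mathcal U)$ is a lattice of finite index in $\Ker(\iota)$.

The image of the proper group $T/\chi(\mathcal U)$ in $J$ is an abelian subvariety of dimension $|S|-1$ with toric reduction. It maps trivially to $J_0(M)^2$, which has good reduction. By comparing dimensions, it is the $p$-new part.
\end{proof}

\begin{rem}
Propositions \ref{product} and \ref{c_equals_chi}, with weak approximation, express every $\chi_e(h)$ as a $p$-adic limit of products of the numbers $(\lambda_xp^{-\deg x})^{\pm1}$. The periods are thus determined by counting points on ordinary elliptic curves over finite fields.
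\end{rem}

\begin{rem}\label{rem_L}
The $\mathcal L$-invariants of the $p$-new forms of level $Mp$ compare the logarithm and the valuation on the period lattice \cite{MTT}. For $h\in\mathcal U$, Proposition \ref{product} gives $\sum_e\log_p\rho_e(h)/m_e=0$. By Corollary \ref{cor_lattice}, these $\mathcal L$-invariants are therefore all non-zero if and only if
$$\mathcal U\otimes\Q_p\longrightarrow\Q_p^S,\qquad h\longmapsto(\log_p\rho_e(h))_e$$
is injective. This is the analogue for the Igusa tower of the Gross--Kuz'min conjecture for the cyclotomic tower \cite{Gr}. We have not been able to prove it.
\end{rem}

\subsection{Applications to the periods of $X_0(p)$}\label{sec_periods}
In this subsection $M=1$. Let $\Omega\to X_0(p)$ be the Schottky uniformization over $K$, with group $\Gamma$, in a coordinate whose pole is not a limit point. The inverse images of $W_\infty$ and $W_0$ are disjoint unions of copies of these spaces. The copies form the vertices of a tree, whose edges are the annuli above the $A_e$.

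For $e\in S$, choose lifts $z_\infty^e$ and $z_0^e$ of the two cusps, lying in copies which meet along an annulus above $A_e$. Put
$$\theta_e(z)=\prod_{\gamma\in\Gamma}\frac{z-\gamma z_\infty^e}{z-\gamma z_0^e}.$$
In the form given in \cite[\S3.2.2]{L}, the definition of \cite[\S1.5]{dS} reads
\begin{equation}\label{def_Q}
Q(e,e')=\frac{(j\cdot\theta_{e'})(z_\infty^e)}{\big((j\circ w_p)^{-1}\cdot\theta_{e'}\big)(z_0^e)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_Q}]
Let $\Theta_\infty$ and $\Theta_0$ be the functions constructed above for $h=j-j_{e'}$. Each has a simple pole at its cusp and no other zero or pole.

We first find their leading terms. Let $\vartheta_\infty=a_\infty q^{-1}+\cdots$ and $\vartheta_0=a_0q^{-1}+\cdots$ be the $q$-expansions of $\Theta_\infty$ and $\Theta_0\circ w_p$. On Tate curves, \eqref{fixed} becomes
$$\vartheta_0(q)=\prod_{\zeta^p=1}\vartheta_\infty(\zeta q^{1/p}),\qquad \vartheta_\infty(q)=\prod_{\zeta^p=1}\vartheta_0(\zeta q^{1/p}).$$
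Hence $a_0=a_\infty^p$ and $a_\infty=a_0^p$. Also $a_\infty\equiv1\pmod p$, because $\Theta_\infty$ reduces to $j-j_{e'}$. So $a_\infty=a_0=1$.

The product $\Theta_\infty\Theta_0$ is constant on each annulus, and the copies of $W_\infty$ and $W_0$ form a tree. So there is a non-zero meromorphic function $\theta$ on $\Omega$ which is a constant multiple of $\Theta_\infty^{-1}$ on each copy of $W_\infty$, and of $\Theta_0$ on each copy of $W_0$. It has the same divisor as $\theta_{e'}$.

We claim that $\theta/\theta_{e'}$ is constant. Consider an annulus above $A_e$ with $e\neq e'$. There $|\theta|$ is constant, because $h$ is a unit at $e$. So is $|\theta_{e'}|$, because this annulus does not separate $\gamma z_\infty^{e'}$ from $\gamma z_0^{e'}$ for any $\gamma$. For an invertible function on $W_\infty$ or $W_0$, the slopes on the annuli sum to zero. The slope of $\theta/\theta_{e'}$ therefore vanishes above $A_{e'}$ as well, and $|\theta/\theta_{e'}|$ is constant on $\Omega$. Bounded analytic functions on $\Omega$ are constant \cite{FvdP}, which proves the claim.

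We may thus replace $\theta_{e'}$ by $\theta$ in \eqref{def_Q}. Write $\theta=b_\infty\Theta_\infty^{-1}$ on the copy containing $z_\infty^e$, and $\theta=b_0\Theta_0$ on the copy containing $z_0^e$. Since $a_\infty=a_0=1$, we get $Q(e,e')=b_\infty/b_0$. On the annulus common to these two copies,
$$b_\infty/b_0=\Theta_\infty\Theta_0=\chi_e(j-j_{e'}).\qedhere$$
\end{proof}

The next lemma holds for every $M$.

\begin{lem}\label{tame}
Let $\mathrm{Ha}\in k[[t]]$ be the Hasse invariant of the universal deformation of $E_e$, computed with a generator of $\omega$. If $h\in k((t))^\times$ has order $n$, then
$$\chi_e(h)\equiv p^n\,\big((h/\mathrm{Ha}^n)(0)\big)^{p+1}$$
modulo principal units. Moreover, $\chi_e$ maps the units of $F_e$ onto $\Z_p^\times$.
\end{lem}

\begin{proof}
By Igusa's theorems \cite{Ig}, \cite[Chapter 12]{KM}, the element $\mathrm{Ha}$ is a uniformizer, the action on the $p$-torsion is the Kummer character of $\mathrm{Ha}^{1/(p-1)}$, and inertia surjects onto $\Z_p^\times$. The formula for the tame symbol \cite[XIV, \S3]{Se} gives
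$$\rho_e(h)\equiv\big((-1)^n(\mathrm{Ha}^n/h)(0)\big)^{(p^2-1)/(p-1)}\pmod p .$$
As $p+1$ is even, this proves the first assertion. It also shows that $\chi_e(k^\times)$ surjects onto $\mathbf F_p^\times$.

Automorphisms of $E_e$ preserve the isomorphism class of the universal deformation, so $\rho_e$ is invariant under $\Gal(k((t))/F_e)$. Thus $\rho_e(\Nm z)=\rho_e(z)^{m_e}$ for $z\in k[[t]]^\times$. Since $p\nmid m_e$, the image of the units of $F_e$ contains $1+p\Z_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Q}]
The rationality and the off-diagonal congruence follow at once from Theorem \ref{thm_Q} and Lemma \ref{tame}.

For the diagonal, note that every $m_{e'}$ divides $p+1$. Comparing divisors and $q$-expansions gives the identity of modular forms in characteristic $p$
$$\mathrm{Ha}^{p+1}=\Delta^{(p^2-1)/12}\prod_{e'\in S}(j-j_{e'})^{(p+1)/m_{e'}} .$$
Apply Lemma \ref{tame} with $h=j-j_e$ and $n=m_e$. We obtain
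$$Q(e,e)\equiv\big(p\,\Delta(E_e)^{-(p^2-1)/12}\big)^{m_e}\prod_{e'\neq e}(j_e-j_{e'})^{-(p+1)m_e/m_{e'}} .$$

It remains to compute $\Delta(E_e)^{(p^2-1)/12}$. This is the factor by which the Frobenius of $k$ multiplies a twelfth root of $\Delta(E_e)$. Such a root is given by the weight one form $\eta^2$ of level $12$, which transforms under $\SL_2(\Z/12\Z)$ by a character of order $12$. The component of this character at $3$ is trivial on $-1$. Its component at $4$ is non-trivial on $-1$, since the weight is odd. Frobenius acts on $E_e[12]$ as the scalar $p$, so the factor is $(-1)^{(p-1)/2}$.
\end{proof}

\begin{rem}
For $p=11$, the supersingular invariants are $0$ and $1$, with $m_0=3$ and $m_1=2$. By Corollary \ref{cor_Q}, the Tate period $Q(0,0)Q(1,1)Q(0,1)^{-2}$ of $X_0(11)$ is $-11^5$ modulo principal units. This agrees with $j(X_0(11))=-2^{12}31^3/11^5$, because $2^{12}31^3\equiv1\pmod{11}$. So $p^*$ cannot be replaced by $p$.
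\end{rem}

\subsection{Applications to Heegner points}
We again allow any $M$. Let $C$ be the id\`ele class group of $F$, and let $C^0$ be its subgroup of degree zero, which is compact and open.

\begin{proof}[Proof of Theorem \ref{thm_galois}]
For an id\`ele $z$ of $F$, put
$$r(z)=\sum_{x\notin S}\ord_x(z_x)\,P_x-\iota\big((\chi_e(z_e))_e\big).$$
By Theorem \ref{main}, this defines a continuous homomorphism $r:C\to J(K)$.

Proof of (1). The group $J(K)$ is profinite. By class field theory, $r$ extends to the Galois group of the maximal abelian extension of $F$. We take for $L$ the fixed field of the kernel.

Assume that $M=1$. Every $x\notin S$ is the part outside $S$ of a principal divisor, so $r(C)$ is the image under $\iota$ of $\prod_e\chi_e(F_e^\times)$. By Lemma \ref{tame}, $\chi_e(F_e^\times)=p^{m_e\Z}\Z_p^\times$. The $m_e$ are pairwise coprime, so the product of these groups surjects onto $T(\Q_p)$. Hence $r(C)=\iota(T(\Q_p))$.

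The maps $\sigma$ and $w_p$ induce the same permutation of the annuli \cite{DR}, and $w_p$ exchanges $W_\infty$ and $W_0$. Therefore
$$-w_p\sigma\,\iota((c_e)_e)=\iota((\sigma c_e)_e).$$
If $\iota(c)$ is fixed by $-w_p\sigma$, then $(\sigma c_e/c_e)_e$ lies in $\Ker(\iota)$ and has valuation zero. So it is trivial, and $c\in T(\Q_p)$. Since $\iota$ is surjective, $r(C)$ is the whole group of fixed points. This group is closed, so it is the image of $\Gal(L/F)$.

Proof of (2). By weak approximation, the id\`eles of degree zero with component $1$ at $S$ are dense in $C^0$. Their images under $r$ form the group generated by the $P_x^0$. Hence $G=r(C^0)$.

The points $P_x^0$ lie in the identity component of the N\'eron model of $J$, and so does $G$. Reduction modulo $p$, followed by restriction of line bundles to the component containing $\infty$, gives a continuous map $G\to J_0(M)(k)$. It sends $P_x^0$ to the class of $x-\deg(x)\infty$. By density, its composite with $r$ is the divisor class map on $C^0$. So it is surjective, and its kernel is the image under $r$ of the unit id\`eles. By Lemma \ref{tame}, this image is $\iota(T(\Z_p))$. Finally, $\iota$ is injective on $T(\Z_p)$.

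Proof of (3). The map $z\mapsto\xi\big(r(z)-\deg(z)P_\infty\big)$ is a character of $C$ of finite order, unramified outside $S$. It is non-trivial on $C^0$, because $r(C^0)=G$. By Weil's theorem, its $L$-function is a polynomial whose inverse roots have absolute value $|k|^{1/2}=p$. Taking the logarithmic derivative gives the bound $O_\xi(p^n)$. The count of closed points follows in the same way from the zeta function of $F$. Equidistribution now follows from Weyl's criterion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_elliptic}]
Let $\phi_*:J\to A$ be the induced homomorphism. The reduction is split multiplicative, so $\phi_*w_p=-\phi_*$. Therefore
$$\phi_*P_x^0=(1+\sigma)\Tr_{K_x/K}\phi(\tilde x)=\Tr_{K_x/\Q_p}\phi(\tilde x).$$
By Theorem \ref{thm_galois} (3), these points are equidistributed in the closed subgroup $\phi_*G$ of $A(\Q_p)$. Since $\phi_*$ is surjective, $\phi_*\iota$ is induced by a non-trivial character from $T$ to the torus uniformizing $A$. Thus $\phi_*G$ contains the infinite group $\phi_*\iota(T(\Z_p))$. An infinite closed subgroup of $A(\Q_p)$ is open.
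\end{proof}

\end{document}
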